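\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\intr}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Am}{\widetilde{\sqcup}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{Thm1}{Theorem 1}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}

\begin{document}

\title[Boundaries of Generalized Croke-Kleiner Groups]
{Classifying the Boundaries of the Generalized Croke-Kleiner Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

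\begin{abstract}
Extending an example of C. Croke and B. Kleiner, C. Mooney exhibited a family of CAT(0) groups
each of which has at least two visual boundaries. We classify up to homeomorphism the boundaries
of all CAT(0) spaces on which these groups act geometrically. The complete invariant consists of a
list of principal angles, two dense amalgams and, outside two exceptional cases, a ratio of volume
entropies. Every group in the family has continuum many boundaries, and the Croke-Kleiner group has
no boundaries other than those distinguished by J. Wilson.
\end{abstract}

\maketitle

\section{Introduction}

A group is called CAT(0) if it acts geometrically (properly, cocompactly, and by isometries) on a
proper CAT(0) space $X$. The visual boundary $\partial X$, with the cone topology, is then called
a \textit{boundary} of the group; see \cite{BH} for background. The group is \textit{rigid} if all
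of its boundaries are homeomorphic. Hyperbolic groups are rigid, and so are their products with
free abelian groups \cite{BR} and groups with isolated flats \cite{HK}.

The first non-rigid group was found by C. Croke and B. Kleiner \cite{CK1}. It acts on a family of
spaces $X_\theta$, $0<\theta\le\pi/2$, and J. Wilson \cite{Wi} showed that no two of these have
homeomorphic boundaries. C. Mooney obtained uncountably many boundaries for certain knot groups
\cite{Mo1}. In \cite{Mo2} he proved that
\begin{equation}\label{eq:G}
G=(\Gamma_-\times\Z^m)\ast_{\Z^m}(\Z^m\times\Z^n)\ast_{\Z^n}(\Z^n\times\Gamma_+)
\end{equation}
has at least two boundaries whenever $m,n\ge1$ and $\Gamma_\pm$ are infinite CAT(0) groups. The
Croke-Kleiner group is the case $m=n=1$, $\Gamma_\pm=\Z$. Further non-rigid groups were given by
M. Ben-Zvi and R. Kropholler \cite{BK}.

Less is known about when two boundaries agree. For a class of groups containing their example,
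Croke and Kleiner \cite{CK2} determined when an equivariant quasi-isometry extends to the
boundaries. For the same class, C. Guilbault and Mooney \cite{GM} proved that all boundaries are
cell-like equivalent, answering a question of M. Bestvina for these groups. Y. Qing \cite{Qi}
studied the spaces obtained from $X_{\pi/2}$ by changing edge lengths, and is credited in
\cite{FFH} with showing that their boundaries are homeomorphic.

In this article we find all boundaries of all the groups \eqref{eq:G}. Put $A_-=\Z^m$, $A_+=\Z^n$,
$A=A_-\times A_+$, and $Q_\pm=\Gamma_\pm\ast A_\mp$. A geometric action of $G$ on a CAT(0) space
$X$ has the following invariants (see Section \ref{sec:blocks}).

\begin{itemize}
\item Translation length defines a Euclidean norm on $E=A\otimes\R=V_-\oplus V_+$, where
$V_\pm=A_\pm\otimes\R$. Let $\Theta$ be the list of \textit{principal angles}
$0<\theta_1\le\dots\le\theta_{\min(m,n)}\le\pi/2$ between $V_-$ and $V_+$. Their cosines are the
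singular values of the orthogonal projection $V_+\to V_-$.
\item The minset of $A_\pm$ splits as $V_\pm\times H_\pm$, and $Q_\pm$ acts geometrically on
$H_\pm$. The \textit{entropy} of this action is
$h_\pm=\lim_{t\to\infty}\frac1t\log\#\{g\in Q_\pm:d(q,gq)\le t\}>0$, where $q\in H_\pm$.
\item The limit set $\Lambda_\pm$ of $\Gamma_\pm$ in $\partial H_\pm$ is a boundary of
$\Gamma_\pm$. Let $\Am\Lambda_\pm$ be its \textit{dense amalgam} in the sense of
J. \'Swi\k{a}tkowski \cite{Sw}, recalled in Section \ref{sec:hedges}.
\end{itemize}

Call the action \textit{flexible} if $m=n=1$ or if all the principal angles are $\pi/2$.

\begin{Thm1}
Let $G$ and $G'$ be groups of the form \eqref{eq:G}, acting geometrically on CAT(0) spaces $X$ and
$X'$. Then $\partial X\approx\partial X'$ if and only if, after possibly exchanging the roles of
$-$ and $+$ in $G'$, the following hold:
\begin{enumerate}
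\item[(i)] $m=m'$, $n=n'$, and $\Theta=\Theta'$;
\item[(ii)] $\Am\Lambda_-\approx\Am\Lambda'_-$ and $\Am\Lambda_+\approx\Am\Lambda'_+$;
\item[(iii)] the actions are flexible, or $h_-/h_+=h'_-/h'_+$.
\end{enumerate}
Moreover, for every $G$, the angles $\Theta$, the boundaries $\Lambda_\pm$ of $\Gamma_\pm$, and the
ratio $h_-/h_+\in(0,\infty)$ can be prescribed arbitrarily and independently.
\end{Thm1}

In particular, every group \eqref{eq:G} has exactly $2^{\aleph_0}$ boundaries, since there are only
that many compact metric spaces. If $G=G'$ and $\Gamma_\pm$ are rigid, then (ii) is automatic. Thus
\textit{every boundary of the Croke-Kleiner group is homeomorphic to exactly one
$\partial X_\theta$}. The corresponding statement fails as soon as $m+n\ge3$: one can then fix the
angles and the limit sets, and still obtain continuum many boundaries by changing lengths. We do not
address Bestvina's question.

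\section{The Arguments of Croke-Kleiner, Wilson, and Mooney}

We first recall the ideas on which we build. The space $X_\theta$ is a tree-like union of
\textit{blocks}, each the product of a line and a tree, which meet along flat \textit{walls}. A
block boundary is a suspension, with two \textit{poles} joined by arcs called \textit{longitudes}.
Croke and Kleiner recognize these objects topologically. They then observe that the poles of the
neighboring blocks accumulate on a longitude in one point if $\theta=\pi/2$, and in two points
otherwise. Wilson recovers $\theta$ by iterating this observation. Mooney replaces the tree by a
space he calls a \textit{hedge}, and shows that the accumulation set, his \textit{watermark}, is a
point only in the orthogonal case.

To construct homeomorphisms one must also control rays which cross infinitely many blocks. In
\cite{CK2} such rays are shown to follow, up to sublinear error, geodesics in piecewise Euclidean
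\textit{templates}. We adapt this to higher rank and to templates whose measurements have unbounded
errors. This gives coordinates on $\partial X$ (Theorem A). We then show that a homeomorphism
preserves poles and longitudes (Theorem B), the angles (Theorem C), and the ratio of entropies
(Theorem D). For the converse we match hedges so that the coordinates agree.

Throughout, $C$ denotes a positive constant whose value may change from line to line, and primes
refer to $X'$.

\section{Block Structures on CAT(0) $G$-Spaces}\label{sec:blocks}

Let $G_\pm=A_\pm\times Q_\pm$ and let $\N$ be the Bass-Serre tree of $G=G_-\ast_AG_+$. Free factors
are malnormal, so the fixed set of $A_\pm$ in $\N$ is the star of the vertex $G_\pm$. Hence $G_\pm$
is the centralizer of $A_\pm$. In a geometric action, the centralizer of an element acts
geometrically on its minset \cite{Ru}. Applying this to one generator at a time, we see that $G_\pm$
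acts geometrically on $\Min A_\pm$. By the Flat Torus Theorem \cite[II.7.1, II.6.10]{BH},
$\Min A_\pm=V_\pm\times H_\pm$, the group $G_\pm$ acts on $V_\pm$ by translations, and $Q_\pm$ acts
geometrically on $H_\pm$. A free factor of a group acting geometrically acts cocompactly on some
closed convex subspace \cite[Thm 1.2]{HR}, so $\Lambda_\pm$ is a boundary of $\Gamma_\pm$.

The translates of $\Min A_\pm$ are the \textit{blocks}, of parity $\pm$. They correspond to the
vertices of $\N$. We write $B=V_B\times H_B$, call $H_B$ the \textit{hedge} of $B$, and put
$Z_B=\partial H_B$. Fix a flat $W_0\subset\Min A$ on which $A$ acts cocompactly. Its translates are
the \textit{walls}, and they correspond to the edges of $\N$. A wall of $B$ has the form
$V_B\times L$, and the flat $L\subset H_B$ is a \textit{leaf}. The action of $G$ identifies each
$V_B$ with $V_\pm$ up to translation, and each wall boundary with the unit sphere $S(E)$.

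Let $D_\pm$ be the closed unit ball of $V_\pm$, and write $\hat u=\sqrt{1-|u|^2}$. For $u\in D_\pm$
and $\zeta\in Z_B$, let $(u,\zeta)\in\partial B$ be the endpoint of a unit speed ray which has
velocity $u$ in $V_B$ and heads toward $\zeta$ in $H_B$. The points with $|u|=1$ do not depend on
$\zeta$; they form the sphere $PB$ of \textit{poles}. Fixing $\zeta$ gives a ball bounded by $PB$,
called a \textit{longitude}.

Let $\T$ be the Bass-Serre tree of the three-vertex splitting \eqref{eq:G}, and fix $x_0\in W_0$.
The translates of the flats $x_0+V_\pm$ are the \textit{seams}; we index them by the edges of $\T$.
The seams belonging to $B$ have the form $V_B\times\{q\}$, and the points $q$ are the
\textit{gates} of $H_B$. Their edges form a subtree $\T_B$, which is the Bass-Serre tree of the free
product $Q_\pm$. Its vertices are the leaves and the \textit{$\Gamma$-vertices}. The gates at a leaf
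form a lattice in that leaf.

An edge $gA_\pm$ of $\T$ divides the elements $g'\in G$ into two classes, according to the position
of the vertex $g'A$. With generators taken from $\Gamma_-\cup A\cup\Gamma_+$, every path in the
Cayley graph from one class to the other meets the coset $gA_\pm$. The edges of $\N$ behave
similarly. Taking large fixed neighborhoods of the two parts of $Gx_0$, and using the
\v{S}varc-Milnor lemma, we obtain the following.

\begin{fact}\label{fact:sep}
Each seam has two sides, which cover $X$. A point at bounded distance from both sides is at
uniformly bounded distance from the seam. Thus a path from one side to the other passes within $C$
of the seam. The same holds for walls in $X$ and for gates in a hedge.
\end{fact}

\begin{lemma}\label{le:intersections}
If the blocks $B$ and $B_1$ are adjacent, then $\partial B\cap\partial B_1$ is the boundary of their
common wall. If they are at distance two in $\N$, it is the sphere of poles of the block between
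them. At greater distances it is empty. The spheres $PB$ are pairwise disjoint.
\end{lemma}

\begin{proof}
By Fact \ref{fact:sep}, a point of the intersection lies in the boundary of every wall and seam
separating the two blocks. In particular it is a pole of every intermediate block. Adjacent blocks
have no common pole since $V_-\cap V_+=0$, and the statements follow.
\end{proof}

Fix a gate $q_0$ of $H_B$ and root $\T_B$ at the midpoint of its edge. The \textit{shadow} of an
edge is the set of points of $Z_B$ whose rays end up on the far side of its gate. For a vertex $x$
of $\T_B$, let $\Lambda_x$ be the limit set of the gates at $x$. This is a leaf boundary or a copy
of $\Lambda_\pm$.

\begin{lemma}\label{le:hedge}
The shadows are clopen and their diameters tend to zero. The space $Z_B$ is the disjoint union of
the sets $\Lambda_x$ and one point for each end of $\T_B$. The shadows of the edges at $x$
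accumulate exactly on $\Lambda_x$. Every nonempty open subset of $Z_B$ contains a shadow.
\end{lemma}

\begin{proof}
A ray eventually stays on just one side of a given gate, and nearby rays choose the same side. Rays
from $q_0$ to a shadow pass within $C$ of its gate, and only finitely many gates lie in a bounded
set. This gives the first and third statements. The sides chosen by a ray point toward a vertex or
an end of $\T_B$. In the case of a vertex $x$, the ray must leave each branch at $x$ which it
enters. So it passes near gates at $x$ at arbitrarily late times, and ends in $\Lambda_x$. In the
case of an end, its endpoint is the intersection of a nested sequence of shadows. The other two
statements follow.
\end{proof}

Consequently the ends of $\T_B$ are dense in $Z_B$, the components of $Z_B$ are nowhere dense, and
every point of $Z_B$ is a limit of leaf boundaries.

The same reasoning applies in $X$. Each seam of $B$ divides $\partial X-PB$ into two clopen sets.
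So a point $\xi$ which is not a pole points toward a vertex or an end of $\T$, and this is a vertex
or end of $\T_B$ exactly when $\xi\in\partial B$. Points of block boundaries are called
\textit{rational}. The remaining ends of $\T$ correspond to the ends $\omega$ of $\N$. We let
$I_\omega$ be the set of points which determine $\omega$, and call these points
\textit{irrational}.

\begin{lemma}\label{le:connected}
A connected subset of $\partial X$ which contains no poles lies in a single $\partial B$ or a single
$I_\omega$. The open longitude over an end of $\T_B$ is a component of $\partial X-PB$.
\end{lemma}

\begin{proof}
All points of the connected set choose the same side of each seam. For the second statement,
consider the seams along a ray in $\T_B$. A geodesic ray of $X$ which ends beyond all of them passes
near all of them, so it ends in the longitude. Thus the open longitude is an intersection of clopen
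subsets of $\partial X-PB$.
\end{proof}

\section{Some Convexity Calculations}\label{sec:convex}

This section concerns only the Euclidean space $E$. Let $\pi_\pm:E\to V_\pm$ be the orthogonal
projections. Choose \textit{principal vectors}, that is, orthonormal bases $(a_i)$ of $V_-$ and
$(b_j)$ of $V_+$ with $\ip{a_i}{b_j}=\delta_{ij}\cos\theta_i$. Put $U_\pm=\pi_\pm V_\mp$. Both
spaces have dimension $r$, the number of acute principal angles.

For $u\in D_\pm$ and $v\in D_\mp$, write $u\sim v$ if the unique $x\in E$ with projections $u$ and
$v$ has $|x|\le1$. This is a convex relation. Its slices are
\[
\Sigma_u=\{v:v\sim u\}=\pi_\mp u+\hat u\,\Sigma_0,
\]
where $\Sigma_0$ is the projection of the unit ball of $V_\pm^\perp$. The set $\Sigma_0$ is a solid
ellipsoid, with the principal vectors as axes and with semi-axes $\sin\theta_i$ or $1$. The point
$v$ is interior to $\Sigma_u$ exactly when $|x|<1$.

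For $\beta\ge0$ and $s\in V_\pm$, put
\[
\ell_{\beta,s}(u)=\beta\hat u+\ip su,\qquad |\ell_{\beta,s}|=\beta+|s|.
\]
Call $F:D_\pm\to\R$ \textit{steep} if it is the sum of a continuous concave function and a positive
multiple of $\hat u$. Suppose $F$ is steep or is a nonzero $\ell_{\beta,s}$. Then it has a unique
maximizer $z(F)$ on $D_\pm$ and a unique maximizer $\rho_F(v)$ on each slice $\Sigma_v$. By
uniqueness, these depend continuously on $F$ and $v$. The function
\[
F^\sharp(v)=\max\nolimits_{\Sigma_v}F
\]
is continuous and concave. If $F$ is steep, then $z(F)$ and $\rho_F(v)$ lie in the open ball,
because each slice meets the open ball and $F$ has infinite slope at the boundary.

\begin{lemma}\label{le:flexible}
Let $F$ be steep. Suppose that $m=n=1$, or that $V_-\perp V_+$ and $F$ is the sum of a radial
function and a linear one. Then $\rho_F$ depends only on $z(F)$. In the second case $F^\sharp$ is
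radial.
\end{lemma}

\begin{proof}
In the first case the slices are intervals. In the second, $\Sigma_v$ is the ball of radius $\hat v$
about $0$, and by symmetry all the maximizers lie on one line through $0$. In both cases concavity
shows that $\rho_F(v)$ is the point of $\Sigma_v$ nearest to $z(F)$.
\end{proof}

The next lemma is the source of condition (iii). Given $F=\ell_{1,s_0}$ on $D_-$ and
$\ell=\ell_{\beta,s}$ on $D_+$, let $R_{F,\ell}(u)$ be the first coordinate of a pair $(w,v)$
maximizing $F(w)+\ell(v)$ subject to $w\sim v\sim u$. This coordinate is unique, since $F$ is
strictly concave, and so it is continuous in $F$, $\ell$, and $u$. If $F_j\to F$,
$|\ell_j|\to\infty$, and $\ell_j/|\ell_j|\to\ell^*$, then
$R_{F_j,\ell_j}\to\rho_F\circ\rho_{\ell^*}$. If $s_0\in U_-$, then by symmetry $\rho_F$ and
$R_{F,\ell}$ take values in $U_-$.

\begin{lemma}\label{le:width}
Suppose $n>r\ge1$ or $m=n=r\ge2$. There are $F=\ell_{1,s_0}$ with $s_0\in U_-$ and
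$\ell=\ell_{\beta,s}$ with $\beta>0$ which have the following property. If
$F_j=\ell_{1,s_{0,j}}\to F$, $\ell_j=\ell_{\beta_j,s_j}$, and $R_{F_j,\ell_j}\to R_{F,\ell}$
pointwise on the open unit ball of $U_-$, then $\limsup\beta_j\le\beta$.
\end{lemma}

\begin{proof}
Restrict all maps to $D_-\cap U_-$. It suffices to find $F$ and $\ell$ such that
\begin{equation}\label{eq:notlimit}
R_{F,\ell}\ne\rho_F\circ\rho_{\ell^*}\quad\text{for every }\ell^*\text{ with }|\ell^*|=1.
\end{equation}
Indeed, the maps on the right form a compact family, so we may increase $\beta$ slightly and assume
$\beta>0$. By \eqref{eq:notlimit}, the parameters $(\beta,s)$ which give the same map $R_{F,\ell}$
form a compact set, and any sequence $(\beta_j,s_j)$ as in the statement approaches this set. Choose
a point of the set with $\beta$ maximal.

\textit{Case 1: $n>r\ge1$.} Write $a,b,\theta$ for $a_1,b_1,\theta_1$. Let
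$J=\R b\oplus(V_+\cap V_-^\perp)$, and choose a unit vector $e\in V_+\cap V_-^\perp$. Let $a^*$ be
the reflection of $a$ in $V_+$. Then $a^*=\kappa a+\lambda\nu$, where $\kappa=\cos2\theta$,
$\lambda=\sin2\theta>0$, and $\nu$ is a unit vector orthogonal to $a$ and $e$.

Lift each $v\in D_+\cap J$ to the unit vector $x\in\R a\oplus J$ which projects to $v$ and lies on
the same side of $J$ as $a$. Then $\Sigma_v\cap\R a=[\ip x{a^*},\ip xa]\,a$. Hence, for small $t>0$
and $u=(\cos t)a$, the set $\Sigma_u\cap J$ lifts to the cap $\ip xa\ge\cos t$. Take $s_0=-Ma$, with
$M$ so large that $\varphi(w)=\hat w-Mw$ has $\varphi'(\kappa)<0$. On the cap we then have
$\rho_F(v)=\ip x{a^*}a$.

Take $\ell=\ell_{0,e}$. By symmetry and concavity, the optimal $v$ may be chosen in $J$. So
$R_{F,\ell}(u)=w(t)a$, where $w(t)=\ip x{a^*}$ and $x$ maximizes $\varphi(\ip x{a^*})+\ip xe$ on the
cap. For small $t$ this maximum is at $x=(\cos t)a+(\sin t)\eta$, where $\eta$ is the unit vector in
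the direction of $\lambda\varphi'(w(t))\nu+e$. Therefore
\[
w(t)=\kappa\cos t+\lambda\,k(w(t))\sin t,\qquad
k=\frac{\lambda\varphi'}{\sqrt{1+(\lambda\varphi')^2}}.
\]
The function $k$ is strictly monotone and $k(\kappa)\ne0$. So, near $t=0$, the function $w(t)$ is
neither constant nor of the form $\kappa\cos t+c\sin t$.

Now suppose that $v=\rho_{\ell^*}(u)$ satisfies $\rho_F(v)=w(t)a$ for all small $t$. The gradient of
$F$ at $w(t)a$ is a nonzero multiple of the axis $a$, and is normal to $\Sigma_v$. Hence the center
$\pi_-v$ of $\Sigma_v$ lies in $\R a$, which means that $v\in J$. On the cap, $\ell^*$ has the form
$\ip yx$ with $y\in\R a\oplus J$. Here $y\ne0$, for otherwise $\ell^*$ would take the same value at
$v$ and at the center of $\Sigma_u$. Also $y$ is not a negative multiple of $a$, since the
coefficient of $\hat v$ in $\ell^*$ is nonnegative. If $y$ is a positive multiple of $a$, then $x=a$
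and $w(t)$ is constant. Otherwise, for small $t$, we have $x=(\cos t)a+(\sin t)\eta$ with $\eta$
independent of $t$, and $w(t)=\kappa\cos t+c\sin t$. Both are impossible, so \eqref{eq:notlimit}
holds.

\textit{Case 2: $m=n=r\ge2$.} Now $\pi_+:V_-\to V_+$ is invertible, and $\Omega=\Sigma_0$ lies in
$\intr D_+$. Take $s_0=0$. Then $\rho_F(v)=0$ exactly when $v\in\Omega$, and
$1-F^\sharp(v)=O(d(v,\Omega)^2)$. Fix a unit vector $\nu\in V_+$ and put
\[
M(u)=\max_{v\in\Sigma_u}\ip\nu v=\ip\nu{\pi_+u}+\hat u\,M(0).
\]
Let $R_j=R_{F,\ell_{0,\nu/j}}$. If $M(u)>M(0)$, then $R_j(u)\ne0$. Indeed, from any point of
$\Sigma_u\cap\Omega$ we can move within $\Sigma_u$ so as to increase $\ip\nu v$ to first order,
while $F^\sharp$ decreases only to second order.

Suppose \eqref{eq:notlimit} fails for every $R_j$, so that $R_j=\rho_F\circ\rho_{\ell^*_j}$. Pass to
a subsequence with $\ell^*_j\to\ell^*$. Then $R_{F,0}=\rho_F\circ\rho_{\ell^*}$. We will find $u$
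with
\begin{equation}\label{eq:goal}
M(u)>M(0)\quad\text{and}\quad\rho_{\ell^*}(u)\in\intr\Omega.
\end{equation}
This gives $R_j(u)=0$ for large $j$, a contradiction.

Let $z=z(\ell^*)$. For small $u$ we have $R_{F,0}(u)=0$, so $\rho_{\ell^*}(u)\in\Omega$. There are
arbitrarily small $u$ with $\rho_{\ell^*}(0)\in\intr\Sigma_u$. It follows that $\rho_{\ell^*}(0)$ is
a local maximum of $\ell^*$, and hence $z\in\Omega$. If $z\in\intr\Omega$, then any small $u$ with
$M(u)>M(0)$ satisfies \eqref{eq:goal}.

So let $z\in\partial\Omega$, with outer unit normal $\nu^*$. We claim that there are arbitrarily
small $u$ with $M(u)>M(0)$ and $z\notin\Sigma_u$. If $\nu^*\ne\nu$, take small multiples of a vector
$u$ with $\ip\nu{\pi_+u}>0>\ip{\nu^*}{\pi_+u}$. If $\nu^*=\nu$, take a small $u\ne0$ on the
hypersurface $M(u)=M(0)$; this uses $m\ge2$. Then $z\in\Sigma_u$ would force $z=\pi_+u+\hat uz$,
which is impossible because $1-\hat u\le|u|^2$. A perturbation of $u$ proves the claim.

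As such $u$ tend to $0$, the points $v=\rho_{\ell^*}(u)\ne z$ tend to $z$. The gradient of $\ell^*$
at $v$ is an outer normal of $\Sigma_u$, so its direction tends to $\nu^*$. The Hessian of $\ell^*$
at $z$ is negative definite, so $\ip{z-v}{\nu^*}\ge|z-v|/C$ for small $u$. Thus $v\in\intr\Omega$,
which is \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{le:functional}
Let $\kappa^2+\lambda^2=1$ with $\lambda>0$. Suppose an increasing homeomorphism $\psi$ of $[-1,1]$
and a function $g$ satisfy
\[
\psi(\kappa t+\lambda\hat ty)=\kappa\psi(t)+\lambda\widehat{\psi(t)}\,g(y)
\qquad(-1\le t,y\le1).
\]
Then $\psi$ is the identity.
\end{lemma}

\begin{proof}
Suppose $\kappa\ne0$. For $|t|<1$, the restriction of $\psi$ to the interval
$J_t=\kappa t+\lambda\hat t[-1,1]$ agrees with $g$ up to affine changes of variable. For fixed
$y\in(-1,1)$, the points $\kappa t+\lambda\hat ty$ fill an interval, and $\psi$ is differentiable
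almost everywhere. So $g$ is differentiable on $(-1,1)$. For $t$ near $1$ we have
$\kappa=\kappa t+\lambda\hat ty_t$, where the $y_t$ fill an interval in $(-1,1)$. Hence
$\psi'(\kappa)$ exists, and it is nonzero because $g$ is strictly increasing. As $t\to1$ the
intervals $J_t$ shrink to $\kappa$, so $g$ is affine. The interiors of the $J_t$ cover $(-1,1)$, so
$\psi$ is affine as well.

Suppose $\kappa=0$. Putting $t=1$, $t=0$, and $y=1$ in turn gives $\psi(0)=0$, $g=\psi$, and
$\psi(\hat t)=\widehat{\psi(t)}$. Thus $\psi(sy)=\psi(s)\psi(y)$ for $s\in[0,1]$. So $\psi$ is odd
and is a power function on $[0,1]$. It fixes $1/\sqrt2$, so the power is $1$.
\end{proof}

\section{Hedges}\label{sec:hedges}

We use the following characterization \cite[Thm 0.2]{Sw}. A metric compactum is homeomorphic to
the dense amalgam $\Am\Lambda$ if it contains a countably infinite family of disjoint copies of
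$\Lambda$ such that: their diameters tend to zero; each is nowhere dense; their union is dense; and
any two points not in the same copy are separated by a clopen set which contains every copy it
meets. Together with Lemma \ref{le:hedge}, this gives the following.

\begin{fact}\label{fact:amalgam}
Collapsing each leaf boundary in $\partial H_\pm$ to a point yields $\Am\Lambda_\pm$.
\end{fact}

\subsection{Counting Leaves}
Let $H$ be a hedge with entropy $h$ and base gate $q_0$. The \textit{height} of an edge $\epsilon$
with gate $q$ is $\beta(\epsilon)=1+d(q_0,q)$. The height $\beta(L)$ of a leaf is that of the edge
by which it is entered. The next lemma is an instance of purely exponential growth (compare
\cite{Ya}).

\begin{lemma}\label{le:growth}
The number of leaves beyond $\epsilon$ of height at most $t$ is at most
$Ce^{h(t-\beta(\epsilon))}$. It is at least $C^{-1}e^{h(t-\beta(\epsilon))}$ if
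$t\ge\beta(\epsilon)+C$.
\end{lemma}

\begin{proof}
Let $\nu(t)$ count the elements of $Q=Q_\pm$ which move $q_0$ by at most $t$. Cocompactness gives
$\nu(t+t')\le C\nu(t)\nu(t')$. So the limit $h$ exists and $\nu(t)\ge e^{ht}/C$. Two normal forms in
$Q$ can be concatenated without cancellation by inserting at most one fixed letter. By Fact
\ref{fact:sep}, the geodesic to the product passes near the first factor. Hence
\[
(\nu(t)-\nu(t-1))\,\nu(t')\le C\nu(t+t'+C).
\]
Iterating gives $\nu(t)-\nu(t-1)\le Ce^{ht}$, so $\nu(t)\le Ce^{ht}$. Multiplying on the left and
right by boundedly many fixed letters turns any normal form into one which gives the entrance gate
of a leaf on a prescribed side of $q_0$. Finally, $Q$ is transitive on edges, and distances add up
to within $C$ across a gate.
\end{proof}

\subsection{Matching Hedges}
Consider a family of disjoint nonempty clopen subsets of a compactum, with diameters tending to
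zero. Suppose that the complement of their union, which we call the \textit{residue}, is exactly
their set of accumulation points. Given two such families and a homeomorphism $g$ of their residues,
call an injection $\alpha$ from one family to the other \textit{compatible} if $N_j\to z$ implies
$\alpha N_j\to g(z)$. Compatible injections exist: send the $j$th member to an unused member within
$1/j$ of $g(z_j)$, where $z_j$ is a point of the residue nearest to the $j$th member. If $\alpha$ and
$\alpha'$ are compatible with $g$ and $g^{-1}$, then the Schr\"oder-Bernstein bijection is
compatible, since it agrees on each member with $\alpha$ or with $\alpha'^{-1}$.

A \textit{region} in $\partial H$ is a nonempty finite Boolean combination of shadows.

\begin{prop}\label{prop:match}
Let $H$ and $H'$ be hedges with $\Am\Lambda\approx\Am\Lambda'$, and suppose a homeomorphism
$\partial L\to\partial L'$ is specified for each pair of leaves. For any regions $Y$ and $Y'$ there
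is a homeomorphism $\chi:Y\to Y'$ which matches the leaf boundaries in $Y$ with those in $Y'$ by the
specified maps. If $h=h'$, we can also arrange that $|\beta(L)-\beta(\chi L)|\le C\beta(L)^{3/4}$,
with $C$ independent of $L$.
\end{prop}

\begin{proof}
\textit{Step 1: Collars.} Fix a large number $c\ge1$, the same for both hedges. For a leaf $L$ put
$t_L=(\beta(L)^{1/4}+c)^4$. The \textit{collar} $N_L$ is the union of $\partial L$ and the shadows
of those outgoing edges at $L$ beyond which every leaf has height at least $t_L$. This includes all
outgoing edges of height above $t_L+C$, and none of height below $t_L-C$. Collars are clopen, any
two are nested or disjoint, and their diameters tend to zero. For large $c$, each collar is
contained in $Y$ or disjoint from it. Also each leaf has an outgoing edge whose shadow misses its
collar, and this shadow can be chosen in $Y$ if the leaf boundary is in $Y$.

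Let $N$ be the region $Y$, a shadow, or a collar. Let $\C(N)$ be the family of maximal collars
properly contained in $N$, and let $N^\circ$ be the complement of their union in $N$. By Lemma
\ref{le:hedge}, every open set meeting $N^\circ$ contains a shadow which lies in $N$ but in no member
of $\C(N)$. Such a shadow contains members of $\C(N)$. It also contains a set
$\Lambda_x\subset N^\circ$ with $x$ a $\Gamma$-vertex. In particular, $N^\circ$ is the residue of
$\C(N)$.

If $N$ is $Y$ or a shadow, the sets $\Lambda_x\subset N^\circ$ satisfy the characterization above,
so $N^\circ\approx\Am\Lambda$. Hence $N_L^\circ$ consists of $\partial L$ and a sequence of clopen
copies of $\Am\Lambda$ with residue $\partial L$. Using a compatible bijection of these copies, we
can extend any homeomorphism $\partial L\to\partial L'$ to $N_L^\circ\to N_{L'}^\circ$.

\textit{Step 2: The homeomorphism.} Start with $(N,N')=(Y,Y')$. Choose a homeomorphism
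$g:N^\circ\to N'^\circ$ and a compatible bijection $\C(N)\to\C(N')$. Repeat this in each matched
pair $(N_L,N_{L'})$, with $g$ extending the specified map $\partial L\to\partial L'$. A point of $Y$
lies in one of the residues, or is the intersection of an infinite chain of collars. Define $\chi$
by the maps $g$ in the first case, and by the matching chain in the second. This bijection is
continuous at points of the first kind by compatibility, and at points of the second kind because
the collars shrink. It remains to control heights when $h=h'$.

\textit{Step 3: Counting.} Let $k$ be the dimension of the leaves. A leaf has at most $Ct^k$ edges
of height at most $t$. By Lemma \ref{le:growth}, $N_L$ therefore contains at most
$Ct_L^ke^{h(t-t_L)}$ leaves other than $L$ of height at most $t$. The sum of these bounds over all
$L$ beyond an edge $\epsilon$ is at most
\[
Ce^{h(t-\beta(\epsilon))}\sum_{j\ge1}(j^{1/4}+c+1)^{4k}\exp\bigl(hj-h(j^{1/4}+c)^4\bigr).
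\]
The series tends to zero as $c\to\infty$. So, for large $c$, the lower bound of Lemma
\ref{le:growth} still holds when we count only leaves whose collars are maximal in the shadow of
$\epsilon$.

Put $t_N=1$ if $N=Y$ and $t_N=t_L$ if $N=N_L$. Let $n_N(t)$ count the members of $\C(N)$ whose
leaves have height at most $t$. All these heights are at least $t_N$, and with $C$ independent of
$N$ we have
\begin{equation}\label{eq:count}
n_N(t)\le Ct_N^ke^{h(t-t_N)},\qquad n_N(t)\ge C^{-1}e^{h(t-t_N)}\quad\text{for }t\ge t_N+C.
\end{equation}
Moreover, an open set $O$ meeting $N^\circ$ contains at least $c_Oe^{ht}$ of these members for large
$t$, where $c_O>0$.

\textit{Step 4: Heights.} Consider a matched pair $(N,N')$. For $N_L\in\C(N)$ put
$\beta=\beta(L)$ and $\tau=\beta-t_N+t_{N'}$. Call $N_{L'}\in\C(N')$ a \textit{candidate} for $L$ if
\[
\tau<\beta(L')\le\tau+C_1(\beta+\tau)^{1/4}.
\]
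Since $t_N\le\beta$ and $t_{N'}\le\tau$, \eqref{eq:count} provides a single $C_1$ for which there are
always more than $n_N(\beta)$ candidates. Go through $\C(N)$ in order of height. Send $N_L$ to an
unused candidate closest to $g(z)$, where $z\in N^\circ$ is nearest to $N_L$. Any fixed open set
meeting $N'^\circ$ contains more than $n_N(\beta)$ candidates once $\beta$ is large, so this
injection is compatible. Do the same in the other direction, and use the resulting
Schr\"oder-Bernstein bijection in Step 2.

Let $K(N)=|t_N^{1/4}-t_{N'}^{1/4}|$. If $(N,N')$ arises at stage $j\ge1$ of Step 2, then
$t_N^{1/4}\ge j$ and $t_{N'}^{1/4}\ge j$. By concavity of the fourth root,
$|\beta^{1/4}-\tau^{1/4}|\le K(N)$. So a candidate satisfies
\[
0<\beta(L')^{1/4}-\tau^{1/4}\le\tfrac14C_1\tau^{-3/4}\bigl(2\tau^{1/4}+K(N)\bigr)
\le C_1\bigl(1+K(N)\bigr)j^{-2}.
\]
The same holds in the other direction. Since $K(N_L)=|\beta(L)^{1/4}-\beta(L')^{1/4}|$ for matched
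leaves, we get $1+K(N_L)\le(1+K(N))(1+C_1j^{-2})$. The product of the last factors converges, so $K$
is bounded. This is the required estimate.
\end{proof}

\section{Templates}\label{sec:templates}

Root $\N$ at a block $B_0$, and choose a basepoint $p=(0,q_0)\in B_0$ with $q_0$ a gate. Every other
block $B$ has a parent wall, with leaf $L_B\subset H_B$. Put $Z_B^*=Z_B-\partial L_B$ and
$Z_{B_0}^*=Z_{B_0}$. For a child wall $W=V_B\times L$ of $B$, let $\bar q(W)$ be the gate of $L$
facing $L_B$ (facing $q_0$ if $B=B_0$).

\begin{defn}
A \emph{marking} of $X$ consists of the following data, subject to a uniform constant $C$.
\begin{enumerate}
\item For $B\ne B_0$ and $\zeta\in Z_B^*$, a point $q(\zeta)\in L_B$ within $C$ of the gate of $L_B$
facing $\zeta$. We require $q$ to be constant on each leaf boundary. On $Z_{B_0}$ we put $q=q_0$.
\item For each child wall $W=V_B\times L$, a \emph{width} $\beta(W)\ge1$ which differs from
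$d(q(\partial L),\bar q(W))$ by at most $C\beta(W)^{3/4}$.
\end{enumerate}
The \emph{natural marking} uses the gates themselves, and $\beta(W)=1+d(q(\partial L),\bar q(W))$.
\end{defn}

Fix a marking. A \textit{route} is either a ray $B_0,B_1,\dots$ in $\N$, or a geodesic
$B_0,\dots,B_k$ together with a point $\zeta_k\in Z_{B_k}^*$. Write $V_i=V_{B_i}$ and let $W_i$ be the
parent wall of $B_i$. If $B_i$ is not the last block, let $\beta_i=\beta(W_{i+1})$, and let
$\zeta_i\in Z_{B_i}^*$ be any boundary point of the leaf of $W_{i+1}$.

Let $\iota$ map the \textit{strip} $S_i=V_i\times[0,\beta_i]$ affinely onto
$V_i\times[q(\zeta_i),\bar q(W_{i+1})]\subset B_i$. For a last block, let $\iota$ map
$S_k=V_k\times[0,\infty)$ isometrically onto $V_k\times[q(\zeta_k),\zeta_k)$. The \textit{template}
of the route is the chain $S_0\cup W_1\cup S_1\cup W_2\cup\cdots$, in which the sides of the strips
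are attached to the walls by $\iota$. It is a proper CAT(0) space containing $p$, and $\iota$ extends
to a map from it to $X$ which is the inclusion on each wall.

The two flats along which strips are attached to $W_i$ meet in one point, the \textit{corner} $c_i$.
Put $c_0=p$. The \textit{shift} $s_i\in V_i$ is the $V_i$-coordinate of $c_{i+1}$ minus that of
$c_i$. Define steep functions
\[
F_0=\ell_{\beta_0,s_0},\qquad F_i=\ell_{\beta_i,s_i}+F_{i-1}^\sharp.
\]
The \textit{bonding map} $\rho_{F_i}$ is determined by the block $B_{i+1}$ and the point
$\zeta_{i+1}$. The $i$th \textit{velocity} $u_i$ of a geodesic from $p$ in the template is the
$V_i$-component of its velocity in $S_i$.

\begin{lemma}\label{le:dual}
If a geodesic from $p$ reaches the interior of $S_k$, then $u_i=\rho_{F_i}(u_{i+1})$ for $i<k$.
\end{lemma}

\begin{proof}
Let $(\delta_i,\beta_i)$ be its displacement across $S_i$. Let $d_i=d_i^-+d_i^+$ be its displacement
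across $W_i$, where $d_i^-\in V_{i-1}$ leads to the corner and $d_i^+\in V_i$ leads away from it.
With $d_0^+=0$ we have $s_i=d_i^++\delta_i+d_{i+1}^-$. Length is a convex function of the $d_i^\pm$,
and zero is a subgradient at its minimum. This says that there are $x_i\in E$ with $|x_i|\le1$ and
$\ip{x_i}{d_i}=|d_i|$ whose projections are $u_{i-1}$ and $u_i$. So $u_0\sim\dots\sim u_k$. For any
chain $u_0'\sim\dots\sim u_k'=u_k$, the Cauchy-Schwarz inequality gives
\[
\sum_{i<k}\sqrt{\beta_i^2+|\delta_i|^2}+\sum_{1\le i\le k}|d_i|
\ \ge\ \sum_{i<k}\ell_{\beta_i,s_i}(u_i')+\ip{d_k^+}{u_k},
\]
with equality for the chain $(u_i)$. So this chain maximizes the sum on the right. Maximizing over
$u_0',u_1',\dots$ in turn gives the lemma.
\end{proof}

Conversely, if $S_k$ is widened to a half-space, each $u_k$ in the open ball is the last velocity of
a unique ray from $p$, and this ray depends continuously on $u_k$. The bonding maps take values in
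open balls. So the rays from $p$ which cross every strip of an infinite template correspond exactly
to the sequences $(u_i)$ with $u_i=\rho_{F_i}(u_{i+1})$.

\begin{lemma}\label{le:track}
The maps $\iota$ are quasi-isometric embeddings with uniform constants. If $\sigma$ is a geodesic
from $p$ in a template and $1\le t\le T$, then $\iota\sigma(t)$ lies within $Ct^{15/16}$ of the
geodesic $\gamma=[p,\iota\sigma(T)]$ of $X$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be points of a template at distance $d$, and suppose $[x,y]$ meets $N-1$ walls. Note
that $N\le d+2$. By Fact \ref{fact:sep}, the geodesic $[\iota x,\iota y]$ can be replaced by a broken
geodesic through the intervening attaching flats, at a cost of $CN$ in length. Crossing a portion of
a strip of width $\beta$ contributes an error of at most $C\beta^{3/4}$. So H\"older's inequality
gives
\begin{equation}\label{eq:error}
|d(\iota x,\iota y)-d|\le CN^{1/4}(d+1)^{3/4}.
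\end{equation}
Also $d(\iota x,\iota y)\ge N/C-C$, because the orbit map $G\to\N$ is Lipschitz. Using
\eqref{eq:error} when $N/(d+1)$ is small, and this bound otherwise, we get the first statement.

Let $f(t)=d(\iota\sigma(t),\gamma)$ for $t\le T$, and $f(t)=0$ for $t>T$. Fix $k$ with
$(k-1)(1-\cos\theta_1)\ge3$.

\begin{claim}
If $\sigma$ crosses $k$ consecutive strips other than $S_0$ during an interval of length $R$, then
$f\le CR$ on that interval.
\end{claim}

Let $o$ be a point of $\iota\sigma$ in that interval. The corners between these strips lie within
$CR$ of $o$, since $\theta_1>0$. By Fact \ref{fact:sep}, $\gamma$ passes in order within $C$ of
points $x_1,\dots,x_k$ on the near sides of the strips. Let $r_i=d(x_i,o)$. The law of cosines in a
wall gives
\[
d(x_i,x_{i+1})\ge|r_i-r_{i+1}|+(1-\cos\theta_1)\min(r_i,r_{i+1})-CR.
\]
The left sides add up to at most $r_1+r_k+C$. The right sides add up to at least
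$r_1+r_k+\min r_i-CR$. Hence $\min r_i\le CR$, which proves the claim.

Now take $C_1$ larger than the constant of the claim, and suppose $f(t)>C_1\sqrt t$. Let $(t^-,t^+)$
be the largest interval about $t$ in $(0,2t)$ on which $f>C_1\sqrt t$. By the claim, $\sigma$ meets
at most $C\sqrt t$ walls during this interval. So the errors \eqref{eq:error} there are at most
$Ct^{7/8}$. By CAT(0) comparison, $\iota\sigma(t)$ lies within $Ct^{15/16}$ of the point which
divides $[\iota\sigma(t^-),\iota\sigma(t^+)]$ in the ratio $(t-t^-):(t^+-t)$. We have
$f(t^-)\le C_1\sqrt t$, and either $f(t^+)\le C_1\sqrt t$ or $t^+=2t$. Distance to $\gamma$ is
convex, so in all cases
\[
f(t)\le Ct^{15/16}+\tfrac12f(2t).
\]
Iterating this inequality gives the result.
\end{proof}

It follows that the image of every template ray $\sigma$ converges to a point of $\partial X$. In a
metric on $X\cup\partial X$, the convergence of $\iota\sigma(t)$ is \textit{uniform over all
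templates and all rays}.

We now give each $\xi\in\partial X-PB_0$ a route and velocities. If $\xi$ is rational, let $B_k$ be
the block nearest to $B_0$ whose boundary contains $\xi$. Then $\xi=(u_k,\zeta_k)$ with $|u_k|<1$ and
$\zeta_k\in Z_{B_k}^*$. This determines a route, and the ray with last velocity $u_k$ has image
converging to $\xi$. For irrational points we use part (1) below.

\begin{ThmA}
For any marking, the following hold.
\begin{enumerate}
\item For each end $\omega$ of $\N$, taking limits of template rays gives a bijection from the
sequences satisfying $u_i=\rho_{F_i}(u_{i+1})$ onto $I_\omega$.
\item Suppose the routes of $\xi_j$ converge to $\omega$ and $u_i(\xi_j)\to u_i$ for each $i$. Then
$\xi_j$ converges to the point of $I_\omega$ with velocities $(u_i)$.
\item Suppose the routes of $\xi_j$ pass through a fixed block $B=B_i$ and leave it by distinct walls,
whose leaf boundaries converge to $\zeta\in Z_B$. If $u_i(\xi_j)\to u$, then
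$\xi_j\to(u,\zeta)\in\partial B$.
\end{enumerate}
\end{ThmA}

\begin{proof}
(1) A ray which crosses every strip diverges linearly from each $W_i$. By Lemma \ref{le:track}, the
limiting ray in $X$ does too, on the far side. So it ends in $I_\omega$. Two distinct template rays
diverge linearly, so their images cannot both follow one ray of $X$ sublinearly. This gives
injectivity. Given $\xi\in I_\omega$, choose $x_i\in W_i$ near the ray $[p,\xi)$. The template
geodesics $[p,x_i]$ subconverge to a ray, whose image converges to $\xi$ by Lemma \ref{le:track}. It
crosses every strip, since $\xi$ is not rational.

(2) The templates eventually agree on any initial part, and the rays converge there. Now use the
uniformity noted above.

(3) Let $(y_j,\bar q_j)\in V_B\times H_B$ be the point at which the $j$th ray leaves $S_i$. Then
$\bar q_j\to\zeta$, and by uniformity it suffices to show that $(y_j,\bar q_j)\to(u,\zeta)$. Fix a
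point $(0,q^*)$ of $W_i$, or take $p$ if $i=0$. The templates agree up to and including $W_i$, and
$W_i\cup S_i$ is a product with factor $V_B$. So the template distance from $p$ to the point $y$ of
the far side of $S_i$ is
\[
\sqrt{|y|^2+\lambda_j^2}+O(1),
\]
uniformly in $j$ and $y$. Here $\lambda_j$ is the value of $d(q^*,q(\zeta_i))+\beta_i$ for the $j$th
route, and $\lambda_j/d(q^*,\bar q_j)\to1$ by Fact \ref{fact:sep}. This distance is a convex
function of $y$, with gradient $u_i(\xi_j)$ at $y_j$. Rescale $(y_j,\lambda_j)$ to unit length, and
let $(y,\lambda)$ be a subsequential limit. Then $u$ is a subgradient of
$\sqrt{|\cdot|^2+\lambda^2}$ at $y$. Hence $y=u$, as required.
\end{proof}

By (1) and (2), each $I_\omega$ is compact and the rational points are dense.

\section{Homeomorphisms Between Boundaries}

In this section $\phi:\partial X\to\partial X'$ is a homeomorphism.

\subsection{Poles and Longitudes}

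\begin{ThmB}
There is an isomorphism $B\mapsto B'$ from $\N$ to $\N'$ such that $\phi(PB)=PB'$ and
$\phi(\partial B)=\partial B'$. On $\partial B$ we have
$\phi(u,\zeta)=(\psi_\zeta(u),\chi_B(\zeta))$, where each $\psi_\zeta$ is a homeomorphism of balls,
and $\chi_B:Z_B\to Z_{B'}$ is a homeomorphism matching the leaf boundaries.
\end{ThmB}

\begin{proof}
Call a nonempty closed set $P$ a \textit{binding} if $\partial X-P$ has uncountably many components
whose closures contain $P$. Each $PB$ is a binding by Lemma \ref{le:connected}. We claim that every
binding $P$ contains some $PB$.

Each set $PB-P$ has countably many components. So uncountably many of the components in the
definition contain no poles. Suppose one of these lies in some $I_\omega$. Then $P\subset I_\omega$.
The rational points form a connected dense set, so $\partial X-P$ is connected, which is absurd.
Hence two of these components lie in the same $\partial B$. The first lies in $\intr D_\pm\times Z$
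for a component $Z$ of $Z_B$, so $P$ lies in the join $PB\ast Z$. If some $\eta\in PB$ were not in
$P$, then $\{\eta\}\cup(\intr D_\pm\times(Z_B-Z))$ would be a connected dense subset of
$\partial B-P$. The two components would then coincide. This proves the claim.

So the spheres $PB$ are exactly the minimal bindings, and $\phi(PB)=PB'$ defines a bijection of
blocks. Let $O$ be the image of an open longitude over an end of $\T_B$. It is a component of
$\partial X'-PB'$, it contains no poles, and its closure contains $PB'$. So it lies in the boundary
of $B'$ or of a neighbor of $B'$. A longitude of a neighbor meets $PB'$ in at most one point, so in
the second case $O$ would contain poles of that neighbor. Thus $O$ is a union of open longitudes of
$B'$. These are open balls of the same dimension as $O$, so by invariance of domain there is only
one.

The ends of $\T_B$ are dense in $Z_B$. Hence $\phi$ maps every longitude of $B$ into a longitude of
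$B'$, and the same holds for $\phi^{-1}$. Two distinct blocks are adjacent exactly when the poles of
one lie in the boundary of the other. The remaining statements follow from Lemma
\ref{le:intersections}.
\end{proof}

After exchanging signs in $G'$ if necessary, the isomorphism preserves parity. Then $m=m'$ and
$n=n'$.

\subsection{The Angles}

\begin{ThmC}
We have $\Theta=\Theta'$. If the actions are not flexible, there is an isometric identification of
$(E,V_-,V_+)$ with $(E',V_-',V_+')$ under which every $\psi_\zeta$, for every block, is the identity
on $D_\pm\cap U_\pm$.
\end{ThmC}

\begin{proof}
Write $f_B:S(V_\pm)\to S(V_\pm')$ for the restriction of $\phi$ to $PB$, and $\phi_W:S(E)\to S(E')$
for its restriction to $\partial W$. Let $W$ be the wall between blocks $B_-$ and $B_+$ of the
indicated parities, and let $a\in S(V_-)$ and $b\in S(V_+)$. The spherical arc $[a,b]$ is the
intersection of the longitude of $B_-$ through $b$ with the longitude of $B_+$ through $a$. Hence
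\begin{equation}\label{eq:arcs}
\phi_W[a,b]=[f_{B_-}a,f_{B_+}b].
\end{equation}
Next let $B$ be a block and $\zeta\in Z_B$. Choose walls $W_j$ of $B$ whose leaf boundaries converge
to $\zeta$. By continuity of $\phi$ on $\partial B$,
\begin{equation}\label{eq:limit}
\pi_\pm\circ\phi_{W_j}\to\psi_\zeta\circ\pi_\pm\quad\text{uniformly on }S(E).
\end{equation}

We state the next steps for parity $-$; the other parity is symmetric. Identify $\intr D_-$ with
$V_-$ by $u\mapsto u/\hat u$. For $a\in V_-$ and $0\ne b\in V_+$, the direction of $a+b$ then has
coordinate $(a+\pi_-b)/|b^\perp|$, where $b^\perp=b-\pi_-b$. The points with $a=0$ form a hollow or
solid ellipsoid $\E\subset U_-$ with semi-axes $\cot\theta_1,\dots,\cot\theta_r$. This is Mooney's
watermark. The arcs $[a,b]$ project to rays issuing from $\E$. So \eqref{eq:arcs} and
\eqref{eq:limit} give $\psi_\zeta(\E)=\E'$ and
\begin{equation}\label{eq:rays}
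\psi_\zeta\bigl(y+[0,\infty)a\bigr)=\psi_\zeta(y)+[0,\infty)f_B(a)\qquad(y\in\E,\ a\in S(V_-)).
\end{equation}
The set $\E$ is a point exactly when $r=0$. Otherwise $U_-$ is the union of the rays from one point
of $\E$ through another, so $\psi_\zeta(U_-)=U_-'$. Thus $r=r'$, and we may assume $r\ge1$. By
\eqref{eq:arcs}, each $\phi_W$ maps $S(U_-\oplus U_+)$ onto $S(U_-'\oplus U_+')$.

\textit{Case 1: $r\ge2$.} Let $O$ be the interior in $U_-$ of the convex hull of $\E$. Then
$\psi_\zeta(O)=O'$. By \eqref{eq:rays}, $\psi_\zeta$ maps segments in $O$ to segments, and preserves
parallelism and non-parallelism. So it preserves parallelograms and their centers, and therefore
midpoints. Hence it is affine on $O$, and in fact linear, since it must preserve the center. Every
other point of $U_-$ is an intersection of rays issuing from $\E$, so $\psi_\zeta$ is linear on
$U_-$. This linear map is determined by $f_B$ and the condition $\psi_\zeta(\E)=\E'$. So it does not
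depend on $\zeta$.

Let $T_\pm$ be the linear maps so obtained for the two blocks of a wall $W$. For nonzero $a\in U_-$
and $b\in U_+$, \eqref{eq:arcs} shows that $\phi_W$ sends the direction of $a+b$ to that of
$T_-a+\mu T_+b$ for some $\mu>0$. Comparing coordinates, we get
\[
\frac{T_-a+\mu\pi_-T_+b}{\mu|(T_+b)^\perp|}=\frac{T_-(a+\pi_-b)}{|b^\perp|}.
\]
This also holds for $a=0$. Subtracting gives $\mu=|b^\perp|/|(T_+b)^\perp|$, so $\mu$ is independent
of $a$. By symmetry it is independent of $b$. Therefore
\begin{equation}\label{eq:commute}
T_-\pi_-=\mu\pi_-T_+\ \text{ on }U_+,\qquad\pi_+T_-=\mu T_+\pi_+\ \text{ on }U_-.
\end{equation}
So $T_-$ conjugates the operator $\pi_-\pi_+$ on $U_-$ to its counterpart on $U_-'$. The eigenvalues
are $\cos^2\theta_i$, and so $\Theta=\Theta'$. Since $T_-$ matches the eigenspaces and maps $\E$ to
$\E'$, it is an isometry. The same holds for $T_+$. Now \eqref{eq:commute} shows that $\mu=1$, that
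$T_-\oplus T_+$ is an isometry, and that each of $T_\pm$ determines the other. As $\N$ is connected,
this isometry is the same for all walls. Extend it to $E$ using the remaining principal vectors.

\textit{Case 2: $r=1$.} Write $a,b,\theta$ for $a_1,b_1,\theta_1$. The map $\psi_\zeta$ takes the
extreme point of $\E$ nearest to the pole $a$ to the extreme point of $\E'$ nearest to $f_B(a)$. So
$f_{B_-}a$ and $f_{B_+}b$ make an acute angle for every wall. As $\N$ is connected, we may choose
signs so that $f_{B_-}a=a'$ and $f_{B_+}b=b'$ for all blocks.

We first apply Wilson's argument \cite{Wi}. Measure angles on the circle $S(U_-\oplus U_+)$ from $a$
toward $b$. Each $\phi_W$ lifts to an increasing homeomorphism of $\R$ which fixes $\pi\Z$ and sends
$\theta+k\pi$ to $\theta'+k\pi$. Call $(t,t')$ \textit{stable} if all of these lifts send $t$ to
$t'$. In that case \eqref{eq:limit} gives $\psi_\zeta((\cos t)a)=(\cos t')a'$, in ball coordinates,
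for all blocks of parity $-$ and all $\zeta$. Hence $(-t,-t')$ is stable. The other parity shows that
$(2\theta-t,2\theta'-t')$ is stable. Starting from $(0,0)$, we find that $(2k\theta,2k\theta')$ is
stable for all $k$. The lifts move points by at most $\pi$, so $\theta=\theta'$. Identify $E$ with
$E'$ so that $a=a'$ and $b=b'$.

Now suppose the actions are not flexible. By symmetry we may assume $n\ge2$. For a block of parity
$+$, every $\psi_\zeta$ fixes the two extreme points of the watermark. A point of $V_+-U_+$ is the
intersection of two rays from these points. So \eqref{eq:rays} shows that $\psi_\zeta$ does not
depend on $\zeta$. It follows that each $\phi_W$ preserves the sphere $S(\R a\oplus V_+)$ and
commutes there with reflection in $V_+$.

Write the reflection of $a$ as $a^*=\kappa a+\lambda\nu$, as in Lemma \ref{le:width}. Let $B$ have
parity $-$, let $\zeta\in Z_B$, and define $\psi$ by $\psi_\zeta(ta)=\psi(t)a$. By \eqref{eq:limit},
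for $x\in S(\R a\oplus V_+)$ we have
\[
\ip{\phi_{W_j}x}{a}\to\psi(\ip xa),\qquad\ip{\phi_{W_j}x}{a^*}\to\psi(\ip x{a^*}).
\]
Write $x=ta+\hat t\eta$ with $\eta\perp a$ a unit vector. Since longitudes of $B$ are preserved,
$\phi_{W_j}x=t_ja+\hat t_j\eta_j$ with $\eta_j$ independent of $t$. The two limits give the equation
of Lemma \ref{le:functional}, with $y=\ip\eta\nu$ and $g(y)=\lim\ip{\eta_j}\nu$. (Taking $t=0$ shows
that this limit exists and depends only on $y$.) All $y\in[-1,1]$ occur, because $n\ge2$. So $\psi$
is the identity. Hence every $\phi_W$ is the identity on $S(U_-\oplus U_+)$, and \eqref{eq:limit}
gives the conclusion for parity $+$.
\end{proof}

\subsection{The Entropies}

\begin{ThmD}
If the actions are not flexible, then $h_-/h_+=h_-'/h_+'$.
\end{ThmD}

\begin{proof}
Identify $E$ with $E'$ by Theorem C. Exchanging signs in both groups if necessary, we may apply Lemma
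\ref{le:width}. Let $F=\ell_{1,s_0}$ and $\ell=\ell_{\beta,s}$ be the functions it provides. Root the
trees at a block $B_0$ of parity $-$ and at its image, and use the natural markings. Take distinct
walls of $B_0$ whose leaf boundaries converge to a point. Let $\lambda_j$ be their widths and
$\lambda_j'$ the widths of their images. Both sequences tend to infinity.

Continue through the $j$th wall to a route $B_0,B_{1,j},B_{2,j},\zeta_{2,j}$ whose shifts and second
width satisfy
\[
s_{0,j}/\lambda_j\to s_0,\qquad\beta_{1,j}/\lambda_j\to\beta,\qquad s_{1,j}/\lambda_j\to s.
\]
Whatever $B_{2,j}$ is, the last condition can be met by the choice of $\zeta_{2,j}$, since the
available shifts form a translate of a lattice. We claim that the image routes satisfy
\begin{equation}\label{eq:image}
s'_{0,j}/\lambda_j'\to s_0,\qquad\limsup\beta'_{1,j}/\lambda_j'\le\beta.
\end{equation}

Apply Theorems A(3) and C to the points $(v,\zeta_{1,j})\in\partial B_{1,j}$, with $v$ in the open
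unit ball of $U_+$, and to their images. We find that $\rho_{\ell^*}(v)=\rho_F(v)$ for every
subsequential limit $\ell^*$ of the normalized functions $\ell_{\lambda_j',s'_{0,j}}$. Take
$v=\pi_+z$ with $z=z(\ell^*)$. Then $z\in\Sigma_v$, so $\rho_F(v)=z$. Hence $|z|<1$, so $z$ is
interior to $\Sigma_v$, and therefore $z=z(F)$. This proves the first part of \eqref{eq:image}.

Next apply the same theorems to the points $(u,\zeta_{2,j})\in\partial B_{2,j}$, with $u$ in the open
unit ball of $U_-$. By Lemma \ref{le:dual}, their initial velocities converge to $R_{F,\ell}(u)$. So
do those of their images. The second part of \eqref{eq:image} now follows from Lemma
\ref{le:width}.

For each $j$, fix a gate of the parent leaf of $B_{1,j}$ whose shift is within $C$ of
$\lambda_js_0$. By Lemma \ref{le:growth}, at least $e^{h_+\beta\lambda_j}/C$ walls beyond this gate
have width within $C$ of $\beta\lambda_j$. The claim holds for every sequence of choices among these
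walls, so it holds uniformly. Their images therefore lie beyond one of at most $C(\lambda_j')^m$
gates, and have widths at most $(\beta+o(1))\lambda_j'$. Lemma \ref{le:growth} gives
\[
e^{h_+\beta\lambda_j}\le C(\lambda_j')^m\,e^{h_+'(\beta+o(1))\lambda_j'}.
\]
Together with the same estimate for $\phi^{-1}$, this shows that
$\lambda_j'/\lambda_j\to h_+/h_+'$. By compactness, this holds for every sequence of distinct walls
of $B_0$. The number of walls of $B_0$ of width at most $t$ is comparable to $e^{h_-t}$, and similarly
in $X'$. Hence $h_-=h_-'h_+/h_+'$.
\end{proof}

\section{The Proof of Theorem 1}

\subsection{Necessity}
Conditions (i)--(iii) follow from Theorems B, C, and D and Fact \ref{fact:amalgam}.

\subsection{Sufficiency}
Assume (i)--(iii), and identify $(E,V_-,V_+)$ isometrically with $(E',V_-',V_+')$. This identifies
all wall boundaries, and hence all leaf boundaries in hedges of the same parity. If the actions are
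not flexible, first rescale $X'$ so that $h_\pm=h_\pm'$.

We construct markings of $X$ and $X'$, a rooted isomorphism $B\mapsto B'$ from $\N$ to $\N'$, and
homeomorphisms $\chi_B:Z_B\to Z_{B'}$, with two properties:
\begin{enumerate}
\item[(a)] $\chi_B$ restricts to the above identification on corresponding leaf boundaries;
\item[(b)] corresponding routes have the same bonding maps.
\end{enumerate}
In the non-flexible case the functions $F_i$ themselves will agree.

For the roots, which we take of the same parity, apply Proposition \ref{prop:match} to
$Y=Z_{B_0}$ and $Y'=Z_{B_0'}$. Here and below, widths are chosen as follows. In the flexible case,
each wall gets the height of its own leaf. Otherwise, two matched walls both get the height of the
leaf in $X$; the estimate in Proposition \ref{prop:match} allows this in $X'$.

Suppose $B=B_{i+1}$ has been matched with $B'$. The functions $F=\beta_i\hat u+F_{i-1}^\sharp$ and
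$F'$ are then already defined (omit the last term if $i=0$). A choice of $q(\zeta)\in L_B$ amounts to
a choice of the shift $s\in V_i$, and then $F_i=F+\ip s\cdot$. The correspondence between $V_i$ and
$L_B$ is an affine bijection, with the same linear part in $X$ and $X'$.

In the non-flexible case, call $s$ and $s'$ \textit{related} if $s=s'$. In the flexible case, call
them related if
\[
z(F+\ip s\cdot)=z(F'+\ip{s'}\cdot).
\]
Related shifts give the same bonding map, by induction in the first case and by Lemma
\ref{le:flexible} in the second. The map $s\mapsto z(F+\ip s\cdot)$ is a continuous surjection onto
the open ball, and it tends to a unit vector $\eta$ when $s$ goes to infinity in the direction
$\eta$. So in both cases every shift is related to some shift on the other side. Also, related
sequences go to infinity together, and in the same directions.

For each gate of $L_B$, choose a related point of $L_{B'}$ and a gate nearest to that point. Join the
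two gates by an edge, labelled with the pair of related points. Do the same for each gate of
$L_{B'}$. This gives a locally finite bipartite graph with no isolated vertices. Partition the shadow
of each gate, on the side away from the parent leaf, into regions, one for each edge of the graph at
that gate. For each edge, match its two regions by Proposition \ref{prop:match}, measuring heights
from the two gates. Define $q$ and $q'$ on these regions by the label of the edge.

By Lemma \ref{le:hedge}, these maps and the identification $\partial L_B\to\partial L_{B'}$ together
form a homeomorphism $\chi_B$. It matches the child walls, so the induction continues. In the
non-flexible case the graphs have uniformly bounded degree. We can therefore choose the regions from
finitely many orbits under $G$ and $G'$, which makes the constant in Proposition \ref{prop:match}
uniform. So in both cases we have constructed markings satisfying (a) and (b).

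Define $\Phi(u,\zeta)=(u,\chi_B\zeta)$ on each $\partial B$. By (a) and Lemma \ref{le:intersections},
this is a well-defined bijection of the rational points. By (b) and Theorem A(1), it extends to a
bijection $\Phi:\partial X\to\partial X'$ which preserves routes and velocities.

Every sequence in $\partial X$ has a subsequence which lies in a single block boundary, or satisfies
the hypothesis of Theorem A(2), or satisfies that of Theorem A(3). In each case the subsequence
converges, and its image converges to the image of its limit. So $\Phi$ is continuous, and hence is a
homeomorphism.

\subsection{Realization}
Choose an inner product on $E$ with the desired angles, and geometric actions of $\Gamma_\pm$ on
CAT(0) spaces $K_\pm$ with the desired boundaries. For $t_\pm>0$, let $t_\pm K_\pm$ denote the
rescaled spaces. Form the tree of spaces over $\T$ with vertex spaces $t_-K_-\times V_-$, $E$, and
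$V_+\times t_+K_+$, and with edge spaces $V_\pm\times[0,t_\pm]$. This is a CAT(0) space on which $G$
acts geometrically \cite[II.11.18]{BH}. It has the prescribed angles, and
$\Lambda_\pm=\partial K_\pm$.

The entropy $h_\pm$ can be computed in the tree of copies of $t_\pm K_\pm$ and $V_\pm^\perp$, joined
by segments of length $t_\pm$. So it depends only on $t_\pm$, and bi-Lipschitz comparison shows that
it does so continuously. The Poincar\'e series of $Q_\pm$ with exponent $h>0$ converges once
\[
e^{-2ht_\pm}\sum_{\gamma\in\Gamma_\pm}e^{-ht_\pm d(x,\gamma x)}
\sum_{a\in A_\mp}e^{-h|a-\pi_\pm a|}<1,
\]
where $x\in K_\pm$ is the attaching point. This holds for large $t_\pm$. Thus $h_\pm\to0$ as
$t_\pm\to\infty$, and $h_-/h_+$ takes every positive value. This completes the proof of Theorem 1.
\qed

\end{document}
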